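\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Resonances and thresholds for nearly-circular solutions]{Resonant periods, sharp thresholds and optimal multiplicity for nearly-circular solutions of perturbed relativistic Kepler problems}
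\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the relativistic Kepler problem, in the plane and in space, forced by a potential $\varepsilon U(t,x)$ of period $T$. We prove that four $T$-periodic solutions bifurcate from the circular solutions of minimal period $T/k$, for every $T$ and every $k$. No non-resonance condition is needed, the force is only continuous, and the number four is optimal. For potentials which are regular at the centre, we determine how large $\varepsilon$ may be, up to constants independent of $k$. It follows that one range of $\varepsilon$ serves all $k$ if and only if $T$ is not a multiple of $2\pi\alpha/(mc^3)$, and that in this case no smallness is needed for large $k$. For the fixed-energy problem in space we find three geometrically distinct solutions, which is again optimal.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{sec1}

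This paper is concerned with the periodic solutions of
\begin{equation}\label{eq:main}
\frac{\mathrm d}{\mathrm dt}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)
=-\alpha\frac{x}{|x|^3}+\varepsilon\,\nabla_xU(t,x),\qquad x\in\R^d\setminus\{0\},\quad d\in\{2,3\},
\end{equation}
which lie near the circular solutions of the case $\varepsilon=0$. The equation describes a relativistic particle attracted by a Coulomb centre and subject to an external field. Measuring lengths in units of $\alpha/(mc^2)$, times in units of $\alpha/(mc^3)$ and energies in units of $mc^2$, we assume throughout that $m=c=\alpha=1$.

In classical mechanics, the variational study of bifurcation from circular orbits goes back to Ambrosetti and Coti Zelati \cite{AC} for fixed period, and to Ambrosetti and Bessi \cite{AB} for fixed energy. For \eqref{eq:main}, after a planar result of Gallo \cite{Ga} under a symmetry assumption, the question was treated by Boscaggin, Feltrin and Papini \cite{BFP1}. They found four solutions of fixed period, provided that the period avoids certain resonant values, and one solution of fixed energy. Bifurcation from non-circular solutions is studied in \cite{BDF} for $d=2$ and in \cite{BFP2} for $d=3$. All these results rest on the non-degeneracy of a single manifold of unperturbed solutions, and the range of $\varepsilon$ depends on the manifold. Periodic solutions have also been found by global variational methods \cite{BDP1,BDP2,BFP3}, which do not aim to locate them near circular ones.

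Here we remove the non-resonance condition of \cite{BFP1}, find the optimal number of solutions in both problems, and determine how the range of $\varepsilon$ depends on the circular orbit.

To state the results, let $\ee(s)=(\cos s,\sin s)$, with a third component equal to zero if $d=3$. For $h\in(0,1)$ put
\begin{equation}\label{eq:circ}
L=(1-h^2)^{-1/2},\qquad R=hL^2,\qquad \tau=2\pi hL^3 .
\end{equation}
The circular solutions of the unperturbed problem are the elements of the manifolds
\[
\cM_h=\bigl\{t\mapsto R\,M\ee(2\pi t/\tau)\colon M\in O(d)\bigr\},\qquad h\in(0,1),
\]
see \cite[Section~2.2]{BFP1}. They have energy $h$, angular momentum of modulus $L$, radius $R$ and minimal period $\tau$. The set $\cM_h$ consists of two circles if $d=2$, and is a copy of $SO(3)$ if $d=3$. Distances from $\cM_h$ are taken in the uniform norm.

\subsection{The fixed-period problem}

Given $T>0$ and an integer $k\ge1$, let $h$ be the unique energy with $\tau=T/k$. Set
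\[
\nu=kh,\qquad \delta=\min_{i=1,2,\dots}|\nu-i|\in[0,1],
\]
and let $j\geq 1$ be an integer at which the minimum is attained. The number $\nu$ counts the small radial oscillations about a circular solution in time $T$. We call $(T,k)$ \emph{resonant} if $\delta=0$. By \eqref{eq:circ}, this means that
\[
T=T^*_{k,j}:=\frac{2\pi jk^3}{(k^2-j^2)^{3/2}},\qquad 1\le j\le k-1 .
\]
These are the periods excluded in \cite[Theorem~1.1]{BFP1}, where $U$ is also required to be of class $\mathcal C^2$ in $x$. Our first result needs neither assumption.

\begin{theorem}\label{th1}
Let $T>0$ and $k\ge1$. Let $U$ be $T$-periodic in $t$, with $U$ and $\nabla_xU$ continuous on $\R\times(\R^d\setminus\{0\})$. Then there are $\varepsilon^*,C>0$ such that, for $|\varepsilon|<\varepsilon^*$, equation \eqref{eq:main} has four distinct $T$-periodic solutions with
\begin{equation}\label{eq:rate}
\dist(x,\cM_h)\le
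\begin{cases}
C|\varepsilon|^{1/3}&\text{if $(T,k)$ is resonant,}\\
C|\varepsilon|&\text{otherwise.}
\end{cases}
\end{equation}
If $d=2$, two of them are near each component of $\cM_h$.

This is optimal for every $(T,k)$. There is a smooth $U$ for which a fixed neighbourhood of $\cM_h$ contains exactly four $T$-periodic solutions for all small $\varepsilon\ne0$. There is also a smooth $U$ for which, when $\varepsilon$ is small, every $T$-periodic solution satisfies the reverse of \eqref{eq:rate}, with another positive constant.
\end{theorem}

Theorem~\ref{th1} deals with one $k$ at a time. It is natural to ask whether all the manifolds persist simultaneously. Since $R$ is of order $1/k$, closeness has to be measured relative to the radius.

\begin{definition}
A $T$-periodic function $x$ is \emph{$(k,\eta)$-circular} if there are $x^*\in\cM_h$ and a continuous $T$-periodic function $s$ such that
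\[
|s(t)|\le\eta\quad\text{and}\quad |x(t)-x^*(t-s(t))|\le\eta R,\qquad\text{for every }t\in\R .
\]
\end{definition}

Since $|\dot x^*|<1$, we have
\begin{equation}\label{eq:compare}
\dist(x,\cM_h)\le\eta R\ \Longrightarrow\ x\text{ is $(k,\eta)$-circular}\ \Longrightarrow\ \dist(x,\cM_h)\le(1+R)\eta .
\end{equation}
The next theorem shows that the threshold for the existence of such solutions is
\[
\mathcal S(T,k,\eta)=k\delta\eta+\frac{\eta^3}{k}.
\]

\begin{theorem}\label{th2}
For every compact interval $J\subset(0,+\infty)$ there are $C\ge1$ and $0<\eta_0<1/(2C^2)$ such that the following holds for all $T\in J$, $k\ge1$ and $\eta\in(0,\eta_0]$.
\begin{itemize}
\item[$(i)$] Let $U$ be $T$-periodic in $t$, with $\mathcal C^3$-norm at most $1$ on $\R\times\{|x|\le2R\}$. If $|\varepsilon|\le\mathcal S/C$, then \eqref{eq:main} has at least four $(k,\eta)$-circular solutions.
\item[$(ii)$] Let $U=|x|^2\cos(2\pi jt/T)$. If $C\mathcal S\le|\varepsilon|\le k/C$, then \eqref{eq:main} has no $(k,\eta)$-circular solution.
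\end{itemize}
\end{theorem}

The range of $\varepsilon$ in $(ii)$ is not empty, because $\mathcal S\le2k\eta$, and the $\mathcal C^3$-norm of that potential on $\R\times\{|x|\le 2R\}$ is bounded in terms of $J$. We obtain the following answer to the question above.

\begin{corollary}\label{cor}
For $T>0$, the following statements are equivalent.
\begin{itemize}
\item[$(a)$] $T$ is not an integer multiple of $2\pi$ (in the original units, of $2\pi\alpha/(mc^3)$).
\item[$(b)$] For every $T$-periodic $U\in\mathcal C^3(\R\times\R^d)$ and every $\eta>0$ there is $\varepsilon^*>0$ such that, for $|\varepsilon|<\varepsilon^*$ and for all $k\ge1$, equation \eqref{eq:main} has four $T$-periodic solutions with $\dist(x,\cM_h)\le\eta R$.
\item[$(c)$] For every such $U$, every $\eta>0$ and every $\varepsilon\in\R$, equation \eqref{eq:main} has four $(k,\eta)$-circular solutions for all large $k$.
\end{itemize}
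\end{corollary}

Thus the periods which really obstruct persistence are the limits $2\pi j=\lim_{k\to\infty}T^*_{k,j}$. The reason is that, as the orbit shrinks, the radial oscillations become isochronous with period $2\pi$.

\subsection{The fixed-energy problem}

When $U=U(x)$, the energy $(1-|\dot x|^2)^{-1/2}-1/|x|-\varepsilon U(x)$ is conserved. Two solutions are \emph{geometrically distinct} if they are not related by a change of time $t\mapsto\pm t+t_0$. Given $h\in(0,1)$, we look for periodic solutions $x$ of energy $h$ and minimal period $\tau_x$ such that, for some $x^*\in\cM_h$,
\begin{equation}\label{eq:closeE}
|\tau_x-\tau|\le\eta\tau,\qquad |x(t)-x^*(t)|\le\eta R\quad\text{for every }t\in[0,2\tau].
\end{equation}
For $U\in\mathcal C^\infty$, one such solution is given by \cite[Theorem~1.2]{BFP1}. The last remark of \cite[Section~4]{BFP1} suggests, with reference to \cite{AB}, that a variational approach might give more. We confirm this.

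\begin{theorem}\label{th3}
Let $n_2=1$ and $n_3=3$.
\begin{itemize}
\item[$(i)$] Let $U\in\mathcal C^1(\R^d\setminus\{0\})$ and $h\in(0,1)$. There is $C>0$ such that, for $|\varepsilon|\le1/C$, equation \eqref{eq:main} has $n_d$ geometrically distinct periodic solutions of energy $h$ which satisfy \eqref{eq:closeE} with $\eta=C|\varepsilon|$.
\item[$(ii)$] For every $h_0\in(0,1)$ there is $C>0$ such that the same conclusion holds, with $\eta=C|\varepsilon|h$, whenever $h\le h_0$, $|\varepsilon|\le1/(Ch)$, $U(0)=0$ and $U$ has $\mathcal C^2$-norm at most $1$ on $\{|x|\le2R\}$.
\end{itemize}
The number $n_d$ and the order $1/h$ are optimal. For $U=x_1^2+2x_2^2$, with $\eta$ small and fixed and $\varepsilon\ne0$ small, there are exactly $n_d$ such solutions. For $U=|x|^2$ and $\varepsilon>1/(12h)$, there is no periodic solution of energy $h$.
\end{theorem}

\subsection{Comments about the proofs and plan of the paper}

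We treat time as an unknown function of a parameter which, on unperturbed solutions, is proportional to the polar angle. The functional is a version of the familiar quadratic action for a relativistic world line. In suitable coordinates, its unperturbed part has derivatives bounded independently of $k$, and is uniformly non-degenerate except in one radial Fourier mode. On that mode it reduces to a radial function, whose slope at distance $\varrho$ is governed by $\delta\varrho+\varrho^3/k^2$. We read the cubic term off the explicit non-circular solutions, whose bifurcation at $T^*_{k,j}$ was observed in \cite[Section~3.2]{BFP1}. The gradient of the perturbation is of order $\varepsilon/k$, because the fast rotation averages out the field $\nabla_xU(t,0)$. Comparing the two quantities gives $\mathcal S$.

Critical points are counted by the isolating block and cup-length method of Conley and Zehnder \cite{CZ}. For $\mathcal C^1$-small perturbations of a \emph{non-degenerate} critical manifold in a Hilbert space, the cup-length bound is due to Ortega and Ure\~na \cite{OU}, who build on work of Weinstein and of Szulkin \cite{Sz}. We need a quantitative and equivariant variant which allows degeneracy, and we prove it in full.

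Section~\ref{sec2} introduces the functional and the coordinates. Section~\ref{sec3} contains the proofs of Theorems~\ref{th1} and~\ref{th2} and of Corollary~\ref{cor}, and Section~\ref{sec4} the proof of Theorem~\ref{th3}. The abstract result is proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec2}

\subsection{The radial equations and the non-circular solutions}

For a solution of \eqref{eq:main}, write
\[
r=|x|,\quad \gamma=(1-|\dot x|^2)^{-1/2},\quad p=\gamma\dot x,\quad w=\gamma-\frac1r,\quad \chi=\langle x,p\rangle,\quad \Lambda=|x\wedge p| .
\]
Using $\gamma^2=1+|p|^2$ and $r\gamma=1+rw$, we find
\begin{gather}
\dot r=\frac{\chi}{1+rw},\qquad
\dot\chi=w-\frac{r}{1+rw}+\varepsilon\langle x,\nabla_xU\rangle,\qquad
\dot w=\varepsilon\langle\nabla_xU,\dot x\rangle,\label{eq:radial}\\
\Lambda^2=(1+rw)^2-r^2-\chi^2 .\label{eq:Lambda}
\end{gather}
Let $\varepsilon=0$ and $\Lambda>0$. The motion is planar, $w$ and $\Lambda$ are constant, and the polar angle satisfies $\dot\vartheta=\Lambda/(r^2\gamma)$. For $v=1/r$ as a function of $\vartheta$, \eqref{eq:Lambda} becomes $\Lambda^2(v_\vartheta^2+v^2)=(w+v)^2-1$. This gives the classical precessing solutions (see \cite{BDF}): for $0<\kappa<1$ and $0\le\beta<1$,
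\begin{equation}\label{eq:rosette}
\Lambda=\frac1{\sqrt{1-\kappa^2}},\qquad
w=\frac{\kappa}{\sqrt{1-\beta^2(1-\kappa^2)}},\qquad
r=\frac{\kappa^2\Lambda^2}{w\,(1+\beta\cos\kappa\vartheta)} .
\end{equation}
By \eqref{eq:radial} and \eqref{eq:Lambda}, the time needed for $\vartheta$ to increase by $2\pi/\kappa$ is
\begin{equation}\label{eq:radper}
\oint\frac{1+rw}{\chi}\dd r=2\pi(1-w^2)^{-3/2}.
\end{equation}

\subsection{A variational formulation in space-time}\label{sec22}

From now on, function spaces consist of $2\pi$-periodic functions of a parameter $\sigma$. Primes denote derivatives in $\sigma$, and $\int$ stands for $\int_0^{2\pi}\cdot\dd\sigma$. Let $\mathcal X$ be the set of quadruples $(x,t,w,\ell)$ such that $x\in H^1$ takes values in $\R^d\setminus\{0\}$, $w\in L^2$, $\ell\in(0,+\infty)$, and
\[
t(\sigma)=\frac{T\sigma}{2\pi}+\theta(\sigma),\qquad\theta\in H^1,\quad\int\theta=0 .
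\]
With $r=|x|$ and $\gamma=w+1/r$, define
\[
\mathcal J_\varepsilon=\int\left[\frac{|x'|^2}{2\ell r^2}+\frac{\ell r^2}{2}(\gamma^2-1)-wt'\right]+\varepsilon\,\mathcal U,
\qquad \mathcal U=\int U(t,x)\,t' .
\]

\begin{lemma}\label{lem:var}
Let $U$ be as in Theorem~\ref{th1}. Then $\mathcal J_\varepsilon$ is of class $\mathcal C^1$, and $(x,t,w,\ell)\mapsto x\circ t^{-1}$ is a bijection between its critical points and the $T$-periodic solutions of \eqref{eq:main}. At a critical point, $t'=\ell r^2\gamma$ and $\gamma$ is the Lorentz factor of the solution.
\end{lemma}

\begin{proof}
For smooth $U$, an integration by parts shows that the derivative of $\mathcal U$ along a variation $(v,s)$ of $(x,t)$ is
\begin{equation}\label{eq:dU}
\mathrm d\,\mathcal U[v,s]=\int\langle\nabla_xU(t,x),\,t'v-s\,x'\rangle .
\end{equation}
This formula does not involve $\partial_tU$. By mollification, $\mathcal U$ is $\mathcal C^1$ and \eqref{eq:dU} holds in general.

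Put $p=x'/(\ell r^2)$, $D=\gamma^2-1-|p|^2$ and $F=-x/r^3+\varepsilon\nabla_xU$. Varying $w$, $t$, $x$ and $\ell$, we see that the critical points are characterized by
\begin{equation}\label{eq:EL}
t'=\ell r^2\gamma,\qquad\gamma'=\langle F,x'\rangle+c_0,\qquad p'=\ell Dx+t'F,\qquad\int r^2D=0,
\end{equation}
where the constant $c_0$ is the multiplier of the constraint $\int\theta=0$. The first three equations give $(r^2D)'=2c_0t'/\ell$. Integrating over a period, we get $c_0=0$. The last equation then gives $D=0$. Thus the continuous function $\gamma$ never vanishes, and it is positive because $\int t'>0$. Hence $\gamma=\sqrt{1+|p|^2}$, $\mathrm dx/\mathrm dt=p/\gamma$ and $\mathrm dp/\mathrm dt=F$, which is \eqref{eq:main}.

Conversely, given a $T$-periodic solution, solve $t'=\ell r^2\gamma$. Exactly one $\ell$ gives $t(\sigma+2\pi)=t(\sigma)+T$, and exactly one translation of $\sigma$ gives $\int\theta=0$. Then \eqref{eq:EL} holds.
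\end{proof}

For $U=U(x)$ and prescribed energy $h$ we use instead
\[
\mathcal I_\varepsilon(x,\ell)=\int\left[\frac{|x'|^2}{2\ell r^2}+\frac{\ell r^2}{2}(\gamma^2-1)\right],\qquad\gamma=h+\frac1r+\varepsilon U(x),
\]
which is a form of the Maupertuis functional of \cite{BDM}. If we define $t'=\ell r^2\gamma$, its critical points are characterized by \eqref{eq:EL} with $c_0=0$. So the critical points with $\gamma>0$ correspond to the periodic solutions of energy $h$, taken with the period $\int t'$. A solution and a period determine the critical point up to a translation of $\sigma$.

\subsection{Coordinates near the circular solutions}

Fix $k\ge1$, and denote Fourier coefficients by a hat. Let $H$ be the space of
\[
\xi=(\lambda,u,\phi,\psi,\theta,g)\in\R\times(H^1)^4\times L^2,\qquad\hat\phi_0=\hat\theta_0=\hat\psi_{\pm k}=0,
\]
with $\psi=0$ if $d=2$. We give it the Hilbert norm
\[
\|\xi\|^2=\lambda^2+\|u\|_{H^1}^2+\|\phi\|_{H^1}^2+\|\psi\|_k^2+\|\theta\|_{H^1}^2+\|g\|_{L^2}^2,
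\qquad\|\psi\|_k^2=\sum_{n}|n^2-k^2|\,|\hat\psi_n|^2 .
\]

\begin{lemma}\label{lem:psi}
There is an absolute constant $C$ such that, if $\hat\psi_{\pm k}=0$, then
\[
\|\psi\|_{L^\infty}+k^{1/2}\|\psi\|_{L^4}+k\|\psi\|_{H^{-1}}\le C\|\psi\|_k .
\]
\end{lemma}

\begin{proof}
Since $|n^2-k^2|=\bigl||n|-k\bigr|(|n|+k)$, the sums over $n\ne\pm k$ satisfy $\sum|n^2-k^2|^{-1}\le C$ and $\sum|n^2-k^2|^{-2}\le Ck^{-2}$. By H\"older's inequality, $\|\hat\psi\|_{\ell^1}\le C\|\psi\|_k$ and $\|\hat\psi\|_{\ell^{4/3}}\le Ck^{-1/2}\|\psi\|_k$. The Hausdorff--Young inequality gives the first two bounds. The third follows from $(1+n^2)|n^2-k^2|\ge k^2$ for $n\neq\pm k$.
\end{proof}

To $(M,\xi)\in SO(d)\times H$ we associate
\begin{equation}\label{eq:chart}
\begin{gathered}
x=R\,e^{u}Mq,\qquad q=\cos\psi\;\ee(k\sigma+\phi)+\sin\psi\;\ee_3,\\
t=\frac{T\sigma}{2\pi}+\theta,\qquad w=h+\frac gk,\qquad\ell=\frac{k+\lambda}{L},
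\end{gathered}
\end{equation}
where $\ee_3=(0,0,1)$. The points $(M,0)$ represent $\cM_h$ if $d=3$, and its positively oriented component if $d=2$.

\begin{lemma}\label{lem:chart}
There is a closed ball $B\subset H$, centred at $0$ and with radius an absolute constant, such that \eqref{eq:chart} is an injective local diffeomorphism $SO(d)\times B\to\mathcal X$. Moreover, $|\lambda|\le1/2$ and $R/2\le r\le2R$ on $B$.
\end{lemma}

\begin{proof}
Only the direction $Mq$ needs discussion, and we may take $d=3$, the planar case being immediate. A loop $q$ in the unit sphere which is uniformly close to $\ee(k\sigma)$ has well-defined small angles $(\phi,\psi)$. Let
\[
\Gamma(q)=\Bigl(\int\phi,\ \int\psi\cos k\sigma,\ \int\psi\sin k\sigma\Bigr),
\]
and consider the map $N\mapsto\Gamma(Nq)$ near the identity of $SO(3)$. For $q=\ee(k\sigma)$ it does not depend on $k$. Its differential at the identity is then invertible, since the infinitesimal rotations about the axes change $(\phi,\psi)$ by $(0,\sin k\sigma)$, $(0,-\cos k\sigma)$ and $(1,0)$. For $q$ uniformly close to $\ee(k\sigma)$ the map is $\mathcal C^1$-close to this one, uniformly in $k$. It is therefore a diffeomorphism of a fixed neighbourhood of the identity onto its image. By Lemma~\ref{lem:psi}, this applies to all $\xi$ in a ball of small absolute radius.

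The implicit function theorem now gives a smooth local inverse of \eqref{eq:chart}. If $M_1q_1=M_2q_2$, then $N=M_2^{-1}M_1$ is close to the identity and $\Gamma(Nq_1)=0=\Gamma(q_1)$. So $N$ is the identity, which proves injectivity.
\end{proof}

\section{The fixed-period problem}\label{sec3}

We state the abstract result in Section~\ref{sec31} and check its assumptions in Section~\ref{sec32}. Existence is proved in Section~\ref{sec33}, optimality in Section~\ref{sec34}, and Corollary~\ref{cor} in Section~\ref{sec35}.

\subsection{The abstract perturbation result}\label{sec31}

Let $H=Z\oplus Y$ be an orthogonal splitting of a Hilbert space, with $\dim Z\in\{0,2\}$, and let $B\subset H$ be a closed ball centred at $0$. Let $K\subset SO(d)$ be a closed subgroup such that $SO(d)/K$ is diffeomorphic to $\R P^n$, $n\geq 0$. Suppose that $K$ acts continuously on $H$ by orthogonal maps which preserve the splitting. It then acts on $SO(d)\times B$ by $N\cdot(M,\xi)=(MN^{-1},N\xi)$. Let $\cF\colon B\to\R$ be smooth and $K$-invariant, and assume that, for some $C_0$:
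\begin{itemize}
\item[$(F_1)$] $\nabla\cF(0)=0$, and the second and third derivatives of $\cF$ are bounded by $C_0$;
\item[$(F_2)$] the Hessian $A$ of $\cF|_Y$ at $0$ is invertible, with $\|A^{-1}\|\le C_0$;
\item[$(F_3)$] there is an increasing sequence of finite-dimensional subspaces of $Y$, invariant under $A$ and $K$, whose union is dense.
\end{itemize}
In this subsection, constants depend only on $C_0$ and on the radius of $B$. The implicit function theorem gives $\varrho_0>0$ and a smooth equivariant map $\zeta\mapsto y_0(\zeta)\in Y$, with $y_0(0)=0$ and $\|\mathrm dy_0\|\le C$, such that the functions
\[
\cG(\zeta,y)=\cF(\zeta+y_0(\zeta)+y),\qquad f(\zeta)=\cG(\zeta,0)\qquad(\zeta\in Z,\ y\in Y)
\]
are defined for $|\zeta|,\|y\|\le2\varrho_0$ and satisfy
\begin{equation}\label{eq:G}
\nabla_y\cG(\zeta,0)=0,\qquad\|\nabla^2_y\cG-A\|\le\frac1{8C_0},\qquad|\nabla_\zeta\cG(\zeta,y)-\nabla f(\zeta)|\le C\|y\|^2 .
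\end{equation}
The last bound holds because $\nabla_\zeta\nabla_y\cG(\zeta,0)=0$. In particular,
\begin{equation}\label{eq:coercive}
\|y_1-y_2\|\le2C_0\|\nabla_y\cG(\zeta,y_1)-\nabla_y\cG(\zeta,y_2)\| .
\end{equation}
We call $\cP\in\mathcal C^1(SO(d)\times B)$ \emph{admissible} if it is $K$-invariant and if $\cP$ and $\nabla\cP$ are sequentially continuous from the weak topology to the norm topology.

\begin{theorem}\label{th:abs}
There is a constant $C_1$ with the following property. Let $\cP$ be admissible, with $\|\nabla_\xi\cP\|\le\mu$ on $SO(d)\times B$. Suppose that $0<C_1\mu\le\varrho\le\varrho_0$ and, if $\dim Z=2$, that
\begin{equation}\label{eq:slope}
|\langle\nabla f(\zeta),\zeta\rangle|\ge C_1\mu\varrho,\qquad\text{whenever }|\zeta|=\varrho .
\end{equation}
Then $\cF+\cP$ has at least $n+1$ distinct $K$-orbits of critical points $(M,\xi)$ with $\|\xi\|\le C_1\varrho$.
\end{theorem}

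In the rest of this section $K$ is trivial. Hence $n=1$ if $d=2$, and $n=3$ if $d=3$.

\subsection{The unperturbed functional}\label{sec32}

Let $T$ range in a compact interval $J\subset(0,+\infty)$. Unless otherwise stated, the constants $C$ and those implied by $O(\cdot)$ and $\asymp$ (comparability from above and below) depend only on $J$. From $T=2\pi khL^3$ we see that $h$ stays away from $1$. Therefore
\begin{equation}\label{eq:sizes}
L\asymp\nu\asymp j\asymp1,\qquad h\asymp R\asymp\frac1k,\qquad\frac{\mathrm dT}{\mathrm d\nu}=2\pi L^3(1+3h^2L^2)\asymp1,
\end{equation}
the derivative being taken with $k$ fixed. We shall use the identities
\[
1+Rh=L^2,\qquad(1+rh)^2-r^2=L^2-\frac{(r-R)^2}{L^2},\qquad\frac{|x'|^2}{r^2}=u'^2+\psi'^2+(k+\phi')^2\cos^2\psi .
\]
Put $b=1+\lambda/k$ and $r=Re^u$, and note that $k^2(b+b^{-1})=2k^2+\lambda^2/b$. Substituting \eqref{eq:chart}, we find that $k\mathcal J_0$ equals a constant plus
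\begin{equation}\label{eq:F}
\begin{aligned}
\cF(\xi)=\int\biggl[&\frac{L}{2b}\bigl(\lambda^2+u'^2+\phi'^2+\psi'^2-(k+\phi')^2\sin^2\psi\bigr)-\frac{bL\nu^2}{2}(e^u-1)^2\\
&+\frac bL\Bigl(kr(1+rh)g+\frac{r^2g^2}{2}\Bigr)-g(\nu L^3+\theta')\biggr].
\end{aligned}
\end{equation}
Let $Z\subset H$ be the plane on which $u\in\operatorname{span}\{\cos j\sigma,\sin j\sigma\}$ and the other components vanish. Then $Y=Z^\perp=\{\hat u_{\pm j}=0\}$.

\begin{lemma}\label{lem:F}
The derivatives of $\cF$ of any given order with respect to $(\xi,\nu)$ are bounded on $B$, uniformly in $k\ge1$ and $T\in J$. Conditions $(F_1)$--$(F_3)$ hold with $C_0$ depending only on $J$, and
\begin{equation}\label{eq:hessf}
\nabla^2f(0)=L\,\frac{j^2-\nu^2}{1+j^2}\,\mathrm{Id}_Z .
\end{equation}
\end{lemma}

\begin{proof}
Since $kr=\nu L^2e^u$, the only term of \eqref{eq:F} with unbounded coefficients is
\[
\psi'^2-(k+\phi')^2\sin^2\psi=(\psi'^2-k^2\psi^2)+(k\psi^2)^2a_1(\psi)+(k\psi^2)\phi'a_2(\psi)-\phi'^2\sin^2\psi,
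\]
where $a_1$ and $a_2$ are entire functions independent of $k$. The integral of the first bracket is a quadratic form bounded by $2\pi\|\psi\|_k^2$. By Lemma~\ref{lem:psi}, the linear map $\psi\mapsto\psi\in L^\infty$ and the quadratic map $\psi\mapsto k\psi^2\in L^2$ are uniformly bounded. This proves the first assertion.

As $kR(1+Rh)/L=\nu L^3$, we have $\nabla\cF(0)=0$. With $a=\nu L(2L^2-1)$,
\[
\mathrm d^2\cF(0)[\xi,\xi]=\int\Bigl[L\bigl(\lambda^2+u'^2-\nu^2u^2+\phi'^2+\psi'^2-k^2\psi^2\bigr)+2aug+2hL^3\lambda g+h^2L^3g^2-2g\theta'\Bigr].
\]
The coefficients are constant, so truncation of Fourier series gives $(F_3)$. Split $u=\bar u+\tilde u$ and $g=\bar g+\tilde g$ into mean and mean-free parts, and replace $\theta$ by the mean-free function $\theta_1$ with
\[
\theta_1'=\theta'-a\tilde u-\tfrac12h^2L^3\tilde g .
\]
This substitution and its inverse are uniformly bounded, and they leave $u$ unchanged. The quadratic form becomes the direct sum of
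\[
L\int\phi'^2,\qquad L\int(\psi'^2-k^2\psi^2),\qquad-2\int\tilde g\,\theta_1',\qquad L\int(\tilde u'^2-\nu^2\tilde u^2)
\]
and of $2\pi$ times the form in $(\lambda,\bar u,\bar g)$ with matrix
\[
\begin{pmatrix}L&0&hL^3\\0&-\nu^2L&a\\hL^3&a&h^2L^3\end{pmatrix},
\qquad\text{whose determinant is }-\nu^2L^5(3L^2-2).
\]
This matrix and the first three forms are uniformly non-degenerate. So is the fourth form on $\{\hat u_{\pm j}=0\}$, because $|i-\nu|\ge1/2$ for every positive integer $i\ne j$. This proves $(F_2)$. The remaining mode of the fourth form gives \eqref{eq:hessf}.
\end{proof}

The next lemma takes the place of non-degeneracy. Set
\[
\Delta(\eta)=\delta\eta+\frac{\eta^3}{k^2},\qquad\text{so that }\mathcal S=k\Delta(\eta).
\]

\begin{lemma}\label{lem:f}
We have $\nabla f(\zeta)=G(|\zeta|)\zeta$, with $G$ smooth and even. There is $\eta_1>0$, depending only on $J$, such that for $0<\eta\le\eta_1$:
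\begin{itemize}
\item[$(a)$] $\eta|G(\eta)|\le C\Delta(\eta)$;
\item[$(b)$] there is $\varrho\in[\eta/C,\eta]$ such that $\varrho|G(\varrho)|\ge\Delta(\eta)/C$.
\end{itemize}
\end{lemma}

\begin{proof}
Translations of $\sigma$ act orthogonally on $H$, preserve $\cF$ and $Y$, and rotate $Z$. Hence $f$ is radial, which gives the first assertion. We keep $k$ and $j$ fixed and write $G=G(\varrho,\nu)$. By Lemma~\ref{lem:F}, the derivatives of $G$ are uniformly bounded, and $G(0,\nu)=L(j^2-\nu^2)/(1+j^2)$.

Fix a small $\delta_0>0$, depending only on $J$. If $\delta\ge\delta_0$, then $|G(\eta,\nu)|\asymp1$ and $\Delta(\eta)\asymp\eta$ for small $\eta$, and we are done. Let $\delta<\delta_0$. By \eqref{eq:sizes}, the parameters in $I=[j-\delta_0,j+\delta_0]$ correspond to periods in a slightly larger compact interval, so that all the previous estimates hold for them. In particular $j/k$ stays away from $1$. Since $-\partial_\nu G(0,j)\asymp1$, we may assume that
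\begin{equation}\label{eq:transv}
-\partial_\nu G\asymp1\qquad\text{on }[0,\delta_0]\times I .
\end{equation}

We now locate the zeros of $G$. Take the solution \eqref{eq:rosette} with $\kappa=j/k$ and $\beta$ small. By \eqref{eq:radper}, it closes after $k$ turns, in time $T_\beta=2\pi j(1-w^2)^{-3/2}$. Let $\nu_\beta$ be the value of $\nu$ associated with $(T_\beta,k)$, so that $\nu_0=j$. Since $w^2-\kappa^2\asymp\beta^2/k^2$, we deduce from \eqref{eq:sizes} that
\begin{equation}\label{eq:nubeta}
\nu_\beta-j\asymp T_\beta-T_0\asymp\beta^2/k^2 .
\end{equation}
In the parametrization of Lemma~\ref{lem:var} we have $\vartheta'=\ell\Lambda$. So $\ell=k/\Lambda$, and we may take $\vartheta=k\sigma$. In the coordinates \eqref{eq:chart} for the period $T_\beta$, this solution therefore has $\phi=\psi=0$ and
\begin{gather*}
\lambda=k(L/\Lambda-1)=O(\beta^2),\qquad g=kw-\nu_\beta=O(\beta^2),\\
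u=-\log(1+\beta\cos j\sigma)+O(\beta^2),\qquad\theta'=\ell r(1+rw)-T_\beta/(2\pi)=O(\beta),
\end{gather*}
where the error term in $u$ is a constant. It is thus a critical point of $\cF$ of norm $O(\beta)$, whose $Z$-component $\zeta_\beta$ is continuous in $\beta$ and satisfies $|\zeta_\beta|\asymp\beta$. By \eqref{eq:G} and \eqref{eq:coercive}, $G(|\zeta_\beta|,\nu_\beta)=0$.

Every small $\varrho>0$ equals $|\zeta_\beta|$ for some $\beta\asymp\varrho$. By \eqref{eq:transv} and \eqref{eq:nubeta}, there is then a number $z(\varrho)$ such that
\[
|G(\varrho,\nu)|\asymp|\nu-j-z(\varrho)|,\qquad z(\varrho)\asymp\varrho^2/k^2 .
\]
This proves $(a)$. For $(b)$, choose $C$ so large that $z(\eta/C)\le z(\eta)/2$. Let $z_*$ be the larger of the two values of $|\nu-j-z(\varrho)|$ at $\varrho=\eta$ and $\varrho=\eta/C$. Then $z(\eta)\le4z_*$ and $\delta\le z_*+z(\eta)\le5z_*$. Hence $\delta+\eta^2/k^2=O(z_*)$, and $(b)$ follows.
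\end{proof}

Since $\Delta(\eta)\le2\eta$ and $\Delta(\eta/C)\ge\Delta(\eta)/C^3$ for $\eta\le1\le C$, Theorem~\ref{th:abs} and Lemma~\ref{lem:f}$(b)$ give the following.

\begin{proposition}\label{prop}
There is $C$, depending only on $J$, with the following property. If $0<\eta\le1/C$ and $\cP$ is admissible with $\|\nabla_\xi\cP\|\le\Delta(\eta)/C$, then $\cF+\cP$ has at least two (if $d=2$) or four (if $d=3$) critical points with $\|\xi\|\le\eta$.
\end{proposition}

\subsection{Existence of solutions}\label{sec33}

By Lemmas~\ref{lem:var} and~\ref{lem:chart}, distinct critical points $(M,\xi)$ of $\mathcal J_\varepsilon$ give distinct solutions. By \eqref{eq:chart} and Lemma~\ref{lem:psi}, each of them is $(k,C\|\xi\|)$-circular, with $s=\theta\circ t^{-1}$. If $d=2$, these solutions have winding number $k$. Applying the same argument to $U(t,x_1,-x_2)$ and reflecting, we get as many solutions with winding number $-k$. So it only remains to estimate the perturbation.

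\begin{proof}[Proof of Theorem~\ref{th1}, existence]
Here constants may depend on $T$, $k$ and $U$. Up to a constant, $k\mathcal J_\varepsilon=\cF+\cP$ with $\cP=k\varepsilon\,\mathcal U$. By \eqref{eq:dU}, $\|\nabla\cP\|\le C|\varepsilon|$.

If $(M_i,\xi_i)$ converges weakly, then $x_i$, $t_i$ and $u_i,\phi_i,\psi_i$ converge uniformly, while $x_i'$ and $t_i'$ converge weakly in $L^2$. So $\mathcal U$ converges. The coefficients of the variations in \eqref{eq:dU} converge weakly in $L^2$, hence strongly in $H^{-1}$. Thus $\cP$ is admissible.

For $\varepsilon\neq 0$ we apply Proposition~\ref{prop}, taking for $\eta$ a large multiple of $|\varepsilon|^{1/3}$ if $\delta=0$, and of $|\varepsilon|$ if $\delta>0$. Then \eqref{eq:rate} follows from \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}$(i)$]
Subtracting $U(t,0)$, which does not affect \eqref{eq:main}, we assume that $U(t,0)=0$. We replace the formula for $w$ in \eqref{eq:chart} by
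\begin{equation}\label{eq:neww}
w=E+\varepsilon U(t,x),\qquad E=h+g/k .
\end{equation}
This amounts to composing \eqref{eq:chart} with a $\mathcal C^1$-diffeomorphism, so that critical points still correspond to solutions. Put $\mu=\varepsilon/k$. Up to a constant, $k\mathcal J_\varepsilon=\cF+\cP$, where now
\begin{equation}\label{eq:P}
\cP=\mu\cP_1+\mu^2\cP_2,\qquad\cP_1=\frac bL\int k^3r(1+rE)U,\qquad\cP_2=\frac b{2L}\int k^4r^2U^2 .
\end{equation}
The integrands contain no derivatives and are affine in $g$. Hence $\cP$ is admissible, by the argument just given. We claim that $\|\nabla_\xi\cP_1\|+\|\nabla_\xi\cP_2\|\le C$.

The variable $X=kx$ is bounded. By Taylor's formula, the functions
\[
kU(t,X/k)\qquad\text{and}\qquad k^2U(t,X/k)-k\langle\nabla_xU(t,0),X\rangle
\]
are bounded together with their first derivatives in $(t,X)$. Since $kE=\nu+g$, this settles all of \eqref{eq:P} except for $b/L$ times
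\begin{equation}\label{eq:osc}
\int\langle V,kq\rangle,\qquad V=(kr)^2M^\top\nabla_xU(t,0).
\end{equation}
As $\nabla_xU(\cdot,0)$ is bounded in $\mathcal C^2$, the map $\xi\mapsto V\in H^1$ is bounded together with its differential. Next, write
\[
kq=\cos\phi\;k\,\ee(k\sigma)+\sin\phi\;k\,\ee\bigl(k\sigma+\tfrac\pi2\bigr)+k\psi\,\ee_3+k\psi^2\,W(k\sigma+\phi,\psi),
\]
where $W$ is a fixed smooth function, periodic in its first argument. The functions $k\,\ee(k\sigma)$ and $k\,\ee(k\sigma+\pi/2)$ are bounded in $H^{-1}$, and multiplication is continuous from $H^1\times H^{-1}$ to $H^{-1}$. The last two terms are controlled by Lemma~\ref{lem:psi}. Thus $\xi\mapsto kq\in H^{-1}$ is bounded together with its differential. The same is then true of \eqref{eq:osc}, and the claim is proved.

Hence $\|\nabla_\xi\cP\|\le C|\varepsilon|/k$ for $|\varepsilon|\le k$. Since $\mathcal S=k\Delta(\eta)$, Proposition~\ref{prop}, applied with $\eta/C$ in place of $\eta$, concludes the proof.
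\end{proof}

\subsection{Optimality}\label{sec34}

\begin{proof}[Proof of Theorem~\ref{th2}$(ii)$]
Let $U=|x|^2\cos(2\pi jt/T)$ and let $x$ be a $(k,\eta)$-circular solution. Put $\mu=\varepsilon/k$ and $\rho=\eta+|\mu|$. It suffices to show that $|\mu|\le C\Delta(\eta)$, provided that $\rho$ is small in terms of $J$. If $d=2$ we may assume, after a reflection, that $x$ has positive winding number.

\smallskip
\emph{Step 1: the solution lies in the coordinate neighbourhood.} We have $r=R(1+O(\eta))$. Both $\varepsilon U$ and $\frac{\mathrm d}{\mathrm dt}(w-\varepsilon U)=-\varepsilon\partial_tU$ are $O(|\mu|/k)$, so the oscillation of $w$ is $O(|\mu|/k)$. At a time when $\dot\chi=0$, \eqref{eq:radial} gives
\[
w-\frac r{1+rw}=O(|\mu|/k).
\]
As a function of $w>-1/r$, the left-hand side has derivative at least $1$. At $w=h$ it is $O(\eta/k)$, because $h=R/(1+Rh)$. Therefore $w=h+O(\rho/k)$ at that time, and hence at all times. It follows that $\dot\chi=O(\rho/k)$. Since $\chi$ vanishes at an extremum of $r$, also $\chi=O(\rho/k)$. By \eqref{eq:Lambda}, $\Lambda=L+O(\rho/k^2)$.

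The force is central, so $\Lambda$ is constant and $x$ is planar. The projection of $x$ on the plane of $x^*$ winds $k$ times around the origin, so $x$ makes $k$ turns in its own plane. In the parametrization of Lemma~\ref{lem:var}, we get $\ell=k/\Lambda$ and $x=rM\ee(k\sigma)$ for some $M\in SO(d)$. In the coordinates \eqref{eq:chart}, modified by \eqref{eq:neww}, we then have $\phi=\psi=0$ and $u=O(\eta)$, while
\[
\lambda=k(L/\Lambda-1),\qquad u'=\ell\chi,\qquad g=k(w-\varepsilon U-h),\qquad\theta'=\ell r(1+rw)-T/(2\pi)
\]
are all $O(\rho)$. Thus $\xi=\zeta+y_0(\zeta)+y$, with $|\zeta|\le C\eta$ and $\|y\|\le C\rho$.

\smallskip
\emph{Step 2: the equation in $Z$.} For this potential, $\cP_1$ and $\cP_2$ do not depend on $M$ and have uniformly bounded first and second derivatives. Let $p_1(\zeta)=\cP_1(\zeta+y_0(\zeta))$. At the points $\zeta+y_0(\zeta)$ the derivative of $\cF$ in $g$ vanishes, that is, $t'=\ell r(1+rE)$. Since $\ell=kb/L$ and $\int\cos(2\pi jt/T)\,t'=0$, we obtain
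\begin{equation}\label{eq:p1}
p_1(\zeta)=k^2\int U\,t'=(kR)^2\int(e^{2u}-1)\cos(2\pi jt/T)\,t' .
\end{equation}
The $u$-component of $y_0$ has no mode $j$. So the derivative of $p_1$ at $0$, in the direction $u=\cos j\sigma$, equals $(kR)^2T$. In particular $|\nabla p_1(0)|\ge1/C$.

At our critical point, \eqref{eq:coercive} gives $\|y\|\le C|\mu|$. By \eqref{eq:G}, the equation in $Z$ reads
\[
\nabla f(\zeta)=-\mu\bigl(\nabla p_1(0)+O(\rho)\bigr).
\]
For small $\rho$, Lemma~\ref{lem:f}$(a)$ yields $|\mu|\le C|\nabla f(\zeta)|\le C\Delta(\eta)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}, optimality]
Here $(T,k)$ is fixed. The reverse of \eqref{eq:rate} follows from \eqref{eq:compare} and Theorem~\ref{th2}$(ii)$, choosing $\eta$ so that $C\mathcal S=|\varepsilon|$. As for the number of solutions, take
\[
U=|x|^2\cos\frac{2\pi jt}T+a_0\Bigl(x_1\cos\frac{2\pi kt}T+2x_2\sin\frac{2\pi kt}T\Bigr),\qquad a_0>0\text{ small.}
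\]
Suppose that $T$-periodic solutions $x_i$, with $\varepsilon_i\to0$, converge uniformly to $x^*\in\cM_h$. Then $\dot p_i$ is bounded, and each component of $p_i$ vanishes somewhere. By the Ascoli--Arzel\`a theorem $x_i\to x^*$ in $\mathcal C^1$, and the corresponding points of $\mathcal X$ converge. So it suffices to count the critical points of $\cF+k\varepsilon\,\mathcal U$ with $\xi$ in a small fixed ball.

Since $\mathcal U$ is now smooth, the implicit function theorem eliminates $y$. We are left with the critical points of $f(\zeta)+\varepsilon P(M,\zeta,\varepsilon)$, where $P$ is smooth and $P(M,\zeta,0)=k\,\mathcal U(M,\zeta+y_0(\zeta))$. By \eqref{eq:p1}, for small $a_0$ and all $M$,
\[
\nabla_\zeta P(M,0,0)\ne0,\qquad P(M,0,0)=\tfrac12ka_0RT\,(M_{11}+2M_{22}).
\]
On $SO(3)$, write $M_{11}+2M_{22}=\operatorname{tr}(DM)$ with $D=\operatorname{diag}(1,2,0)$. At a critical point $DM$ is symmetric. Then $(DM)^2=D^2$, so $DM$ commutes with $D^2$ and is diagonal. Hence $M$ is one of the four diagonal matrices of $SO(3)$. These critical points are non-degenerate: in the standard basis of skew-symmetric matrices, the Hessian is diagonal with entries $-(D_{ii}M_{ii}+D_{ll}M_{ll})\ne0$, $i<l$. On $SO(2)$ there are two critical points, both non-degenerate, and the same is true for the reflected potential.

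Consequently, the equation $\nabla_MP=0$ defines four smooth branches $M(\zeta,\varepsilon)$ in total. On each branch it remains to solve
\begin{equation}\label{eq:last}
\nabla f(\zeta)=\varepsilon\,v(\zeta,\varepsilon),
\end{equation}
with $v$ smooth and nowhere zero. If $\delta>0$, then $\nabla^2f(0)$ is invertible and there is only one small solution. If $\delta=0$, Lemma~\ref{lem:f} gives $\nabla f(\zeta)=c_*|\zeta|^2\zeta+O(|\zeta|^5)$ with $c_*\ne0$, the remainder being smooth. Thus, near $0$,
\[
(|\zeta_1|^2+|\zeta_2|^2)|\zeta_1-\zeta_2|\le C|\nabla f(\zeta_1)-\nabla f(\zeta_2)| .
\]
Small solutions of \eqref{eq:last} satisfy $|\zeta|\asymp|\varepsilon|^{1/3}$. For two of them we get $|\varepsilon|^{2/3}|\zeta_1-\zeta_2|\le C|\varepsilon||\zeta_1-\zeta_2|$, so they coincide when $\varepsilon\ne0$ is small. Hence there are at most four solutions.
\end{proof}

\subsection{A corollary: the exceptional periods}\label{sec35}

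\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{eq:sizes},
\[
\frac T{2\pi}-\nu=\nu(L^3-1)\asymp\frac1{k^2}.
\]
Assume $(a)$. Then there is $\delta_\infty>0$ such that $\delta\ge\delta_\infty$, and so $\mathcal S\ge k\delta_\infty\eta$, for all large $k$. After multiplying $U$ by a constant and rescaling $\varepsilon$, Theorem~\ref{th2}$(i)$ gives $(c)$. We now apply it with $\eta R/(1+R)\asymp\eta/k$ in place of $\eta$. The threshold is then bounded below, and \eqref{eq:compare} gives $(b)$ for all large $k$. The finitely many other values of $k$ are covered by Theorem~\ref{th1}.

If $T/(2\pi)$ is an integer, then it equals $j$ for large $k$, and $\mathcal S(T,k,\eta_0)=O(1/k)$. Take $U=|x|^2\cos t$ and any $\varepsilon\ne0$. By Theorem~\ref{th2}$(ii)$, there is no $(k,\eta_0)$-circular solution when $k$ is large. So both $(b)$ and $(c)$ fail.
\end{proof}

\section{The fixed-energy problem}\label{sec4}

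We prove Theorem~\ref{th3} by applying Theorem~\ref{th:abs} to $\mathcal I_\varepsilon$, with $Z=\{0\}$ and with a group $K$ which accounts for translations and reversal of time. We use the formulas for $x$ and $\ell$ in \eqref{eq:chart} with $k=1$, and we drop $\theta$ and $g$ from $H$. In this section, $T=\tau$ and $\nu=h$.

\subsection{Symmetry and existence}

If $d=3$, let $K\subset SO(3)$ be the group of rotations which preserve the line $\R\ee_3$, so that $SO(3)/K=\R P^2$. If $d=2$, let $K=SO(2)$, so that the quotient is a point. In both cases $n+1=n_d$.

Every $N\in K$ satisfies $N\ee(\sigma)=\ee(\pm\sigma+\sigma_0)$ and, if $d=3$, $N\ee_3=\pm\ee_3$ with the same sign. We let $N\xi$ be the element of $H$ whose value at $\pm\sigma+\sigma_0$ is $(\lambda,u(\sigma),\pm\phi(\sigma),\pm\psi(\sigma))$. This action is orthogonal and commutes with truncation of Fourier series. The loop of $(MN^{-1},N\xi)$, evaluated at $\pm\sigma+\sigma_0$, equals the loop of $(M,\xi)$ evaluated at $\sigma$. Hence $\mathcal I_\varepsilon$ is $K$-invariant.

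To obtain estimates which are uniform as $h\to0$, we split $u=\bar u+\tilde u$ as before and evaluate $h^{-2}\mathcal I_\varepsilon$ at
\[
(M;\,h\lambda,\,\bar u+h\tilde u,\,h\phi,\,h\psi),\qquad \xi=(\lambda,u,\phi,\psi)\in B .
\]
This rescaling commutes with $K$ and maps $B$ into itself. By the computation leading to \eqref{eq:F}, the result is a constant plus $\cF_h+\cP_h$, where now $b=1+h\lambda$ and
\begin{align*}
\cF_h&=\int\biggl[\frac L{2b}\Bigl(\lambda^2+u'^2+\phi'^2+\psi'^2-(1+h\phi')^2\,\frac{\sin^2h\psi}{h^2}\Bigr)-\frac{bL}2\bigl(e^{\bar u+h\tilde u}-1\bigr)^2\biggr],\\
\cP_h&=\frac b{h^2L}\int\Bigl[\varepsilon r(1+rh)U+\frac12\varepsilon^2r^2U^2\Bigr].
\end{align*}
For $h\le h_0<1$, the derivatives of $\cF_h$ are uniformly bounded, $\nabla\cF_h(0)=0$, and
\[
\mathrm d^2\cF_h(0)[\xi,\xi]=L\int\bigl[\lambda^2-\bar u^2+(\tilde u'^2-h^2\tilde u^2)+\phi'^2+(\psi'^2-\psi^2)\bigr]
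\]
is uniformly non-degenerate on $H$. So $(F_1)$--$(F_3)$ hold with $C_0$ depending only on $h_0$. The functional $\cP_h$ is admissible, since its integrand contains no derivatives.

In case $(i)$, we have $\|\nabla_\xi\cP_h\|\le\mu:=C|\varepsilon|$, with $C$ depending on $h$ and $U$. In case $(ii)$, the variable $X=x/h$ is bounded, and so are the $\mathcal C^1$-norms of $h^{-1}U(hX)$ and $h^{-2}U(hX)-h^{-1}\langle\nabla U(0),X\rangle$. For $|\varepsilon|h\le1$ it follows that
\[
\cP_h=\varepsilon bL^3\int e^{2(\bar u+h\tilde u)}\langle\nabla U(0),Mq\rangle+O(|\varepsilon|h)\qquad\text{in }\mathcal C^1(B).
\]
The integrand differs from $e^{2\bar u}\langle\nabla U(0),M\ee(\sigma)\rangle$, which has zero mean, by $O(h)$ in $\mathcal C^1(B)$. Hence $\|\nabla_\xi\cP_h\|\le\mu:=C|\varepsilon|h$, with $C$ depending only on $h_0$.

In both cases, for small $\mu>0$, Theorem~\ref{th:abs} with $\varrho=C_1\mu$ gives $n_d$ orbits of critical points with $\|\xi\|\le C\mu$. For each of them,
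\[
x=R\bigl(M\ee(\sigma)+O(\mu)\bigr),\qquad t'=\ell r(1+rh+\varepsilon rU)=\frac\tau{2\pi}\bigl(1+O(\mu)\bigr).
\]
In particular $\gamma>0$, and by Section~\ref{sec22} we have a periodic solution of energy $h$. The period $\int t'$ is minimal, because a loop this close to $RM\ee(\sigma)$ is not a multiple cover. Choosing $t(0)=0$, we obtain \eqref{eq:closeE} with $\eta=C\mu$.

If two of these solutions are not geometrically distinct, then they have the same $\ell$ and their loops differ by a substitution $\sigma\mapsto\pm\sigma+\sigma_0$. If $d=2$, the sign is positive, as both loops are positively oriented. By the injectivity in Lemma~\ref{lem:chart}, the two critical points lie on the same $K$-orbit. This proves $(i)$ and $(ii)$.

\subsection{Optimality}

Let $U=x_1^2+2x_2^2$ and fix $h$. By the compactness argument of Section~\ref{sec34}, if $\eta$ and $\varepsilon$ are small, every solution of energy $h$ satisfying \eqref{eq:closeE} corresponds to a critical point with small $\xi$ (after reversing time, if necessary, when $d=2$). By the implicit function theorem, the equation $\nabla_\xi(\cF_h+\cP_h)=0$ has a unique small solution $\xi(M,\varepsilon)=O(\varepsilon)$, which is smooth and equivariant. If $d=2$, this leaves one orbit.

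If $d=3$, the critical orbits are the critical points of a reduced function on $\R P^2$. After division by $\varepsilon$, this function converges in $\mathcal C^2$, as $\varepsilon\to0$, to a positive multiple of
\[
\int U(RM\ee(\sigma))=\pi R^2\bigl(3-v_1^2-2v_2^2\bigr),\qquad v=M\ee_3 .
\]
The limit has exactly three critical points on $\R P^2$, all non-degenerate. So there are exactly three orbits for small $\varepsilon\neq0$.

Finally, let $U=|x|^2$ and $\varepsilon>1/(12h)$. Along a solution of energy $h$ we have $w=h+\varepsilon r^2>0$, and \eqref{eq:radial} gives
\[
\dot\chi\ge h-r+3\varepsilon r^2>0 .
\]
So the solution is not periodic. The proof of Theorem~\ref{th3} is complete.

\appendix

\section{Proof of the abstract perturbation result}\label{app}

We prove Theorem~\ref{th:abs}. Steps 3 and 4 adapt the argument of \cite{CZ}.

Put $\cQ(M,\zeta,y)=\cP(M,\zeta+y_0(\zeta)+y)$ and $\Phi=\cG+\cQ$. Since $Z$ is finite-dimensional, $\cQ$ has the same continuity properties as $\cP$. Its gradient in $(\zeta,y)$ is bounded by $C'\mu$, for a constant $C'$. Let $s=4C_0C'\mu$, and take $C_1$ so large that $2s\le\varrho$. It suffices to find $n+1$ critical orbits of $\Phi$ in
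\[
\Omega=SO(d)\times\{|\zeta|\le\varrho\}\times\{\|y\|\le2s\}.
\]

\smallskip
\emph{Step 1: finite-dimensional approximation.} Let $Y_N$, $N\geq 1$, be the subspaces in $(F_3)$, with orthogonal projections $\Pi_N$. Write $y=y^++y^-$ according to the positive and negative spectral subspaces of $A$, and set
\[
\cB_N=SO(d)\times\{|\zeta|\le\varrho\}\times\{y\in Y_N\colon\|y^+\|\le s,\ \|y^-\|\le s\}.
\]
For $(M,\zeta,y)$ near $\cB_N$, by \eqref{eq:G}, the map
\[
z\mapsto-A^{-1}(\mathrm{Id}-\Pi_N)\bigl(\nabla_y\cG(\zeta,y+z)-A(y+z)\bigr)
\]
is a contraction of $\{z\in Y\cap Y_N^\perp\colon\|z\|\le\|y\|\}$. Its fixed point $z_N(\zeta,y)$ is smooth and equivariant, and it solves $(\mathrm{Id}-\Pi_N)\nabla_y\cG(\zeta,y+z_N)=0$. So $\iota_N(M,\zeta,y)=(M,\zeta,y+z_N)$ maps $\cB_N$ into $\Omega$, and $\nabla(\cG\circ\iota_N)=(\nabla\cG)\circ\iota_N$. By smoothing and averaging over $K$, choose a smooth invariant function $\cQ_N$ whose $\mathcal C^1$-distance from $\cQ$ on $\cB_N$ is at most $\mu C'/N$. Let $\Phi_N=\cG\circ\iota_N+\cQ_N$. We claim that:
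\begin{itemize}
\item[$(*)$] if $v_N\in\cB_N$ and $\nabla\Phi_N(v_N)\to0$ along a sequence $N\to\infty$, then a subsequence of $\iota_N(v_N)$ converges to a critical point $v\in\Omega$ of $\Phi$, and along it $\Phi_N(v_N)\to\Phi(v)$.
\end{itemize}
Indeed, $z_N\rightharpoonup0$, so we may assume that $v_N$ and $\iota_N(v_N)$ converge weakly to the same point $v$. Then $\cQ_N(v_N)\to\cQ(v)$ and $\nabla\cQ_N(v_N)\to\nabla\cQ(v)$. Hence $\nabla\cG(\iota_N(v_N))\to-\nabla\cQ(v)$. By \eqref{eq:coercive}, $\iota_N(v_N)$ is a Cauchy sequence, and $(*)$ follows.

\smallskip
\emph{Step 2: $\cB_N$ is an isolating block.} On the face $\|y^\pm\|=s$, \eqref{eq:G} gives
\[
\pm\langle\nabla_y\Phi_N,y^\pm\rangle\ge\frac{s^2}{C_0}-\frac{2s^2}{8C_0}-2C'\mu s=\frac{s^2}{4C_0}>0 .
\]
On the face $|\zeta|=\varrho$, which is present only if $\dim Z=2$, we have $|\nabla_\zeta\Phi_N-\nabla f|\le Cs^2+2C'\mu<C_1\mu$ if $C_1$ is large. By \eqref{eq:slope} and the connectedness of the circle, $\langle\nabla_\zeta\Phi_N,\zeta\rangle$ has a constant non-zero sign there.

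We give $SO(d)$ a bi-invariant metric. Since $K$ acts freely and isometrically, the negative gradient flow $\varphi^t$ of $\Phi_N$ descends to $\cB=\cB_N/K$. Let $\pi\colon\cB\to SO(d)/K=\R P^n$ be the projection. We have shown that $\cB$ is the fibre product of two disc bundles $D^+$ and $D^-$ over $\R P^n$, and that the flow enters strictly through the faces $\cB^+=\partial D^+\times D^-$ and leaves strictly through the faces $\cB^-=D^+\times\partial D^-$. Let $S$ be the compact set of points whose whole trajectory stays in $\cB$.

\smallskip
\emph{Step 3: the cohomology of $S$.} We use Alexander--Spanier cohomology with coefficients in $\mathbb Z_2$. We claim that $\pi^*\colon H^*(\R P^n)\to H^*(S)$ is injective.

Let $W^-$ and $W^+$ be the sets of points which leave $\cB$ in forward and in backward time, respectively. They are open in $\cB$, their union is $\cB\setminus S$, and the flow deformation retracts $W^\pm$ onto $\cB^\pm$. Thus the Thom class of $D^\pm$ lifts to $H^*(\cB,W^\pm)$. Their product, which is the Thom class $\Theta\in H^*(\cB,\partial\cB)$, then lifts to $H^*(\cB,\cB\setminus S)$. If a class $\pi^*\omega$ vanishes on $S$, it vanishes on an open neighbourhood $W$ of $S$. So $\pi^*\omega\smile\Theta$ comes from $H^*(\cB,W\cup(\cB\setminus S))=0$. By the Thom isomorphism $\omega=0$, as claimed.

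\smallskip
\emph{Step 4: counting.} By Step 3, $S$ is not empty. So $\Phi_N$ has a critical point, and by $(*)$ so does $\Phi$. Suppose that $\Phi$ has at most $n$ critical orbits in $\Omega$. Let $c_1<\dots<c_m$ be the corresponding critical values, so that $1\le m\le n$, and choose $b_0<c_1<b_1<\dots<c_m<b_m$. The critical orbits project to a finite set $\Sigma\subset\R P^n$. Fix $\beta>0$ such that the open $2\beta$-neighbourhood $\mathcal O$ of $\Sigma$ is a disjoint union of balls.

By $(*)$, there is $a>0$ such that, for large $N$, $\|\nabla\Phi_N\|\ge a$ at every point whose projection has distance at least $\beta$ from $\Sigma$. Again by $(*)$, the critical values of $\Phi_N$ lie within $o(1)$ of $\{c_1,\dots,c_m\}$ as $N\to\infty$. In particular, $b_0<\Phi_N<b_m$ on $S$.

Consider a trajectory in $S$ along which $b_{i-1}\le\Phi_N\le b_i$. Its limit sets consist of critical points, so $\Phi_N$ decreases along it by $o(1)$ in total. If its projection left $\mathcal O$, then $\Phi_N$ would decrease by at least $a\beta$. So we can fix $N$ so large that all these trajectories lie in $\mathcal O'=S\cap\pi^{-1}(\mathcal O)$. By compactness, there is $t>0$ such that, for every $i$,
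\[
\bigl\{v\in S\colon\Phi_N(\varphi^{-t}v)\le b_i,\ \Phi_N(\varphi^tv)\ge b_{i-1}\bigr\}\subset\mathcal O'.
\]
With $S_i=S\cap\{\Phi_N\le b_i\}$, this gives
\[
S_i\subset\varphi^{-t}(\mathcal O')\cup\varphi^{-2t}(S_{i-1}).
\]
Since $S_0=\emptyset$ and $S_m=S$, the set $S$ is covered by $m$ open sets which are images of $\mathcal O'$ under the flow. Let $\omega$ generate $H^1(\R P^n)$. The class $\pi^*\omega$ vanishes on $\mathcal O'$, and hence on each of these images by homotopy invariance. Therefore $\pi^*\omega^m=0$ on $S$. As $\omega^m\ne0$ for $m\le n$, this contradicts Step 3, and the theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{AB}
A.~Ambrosetti, U.~Bessi, Multiple closed orbits for perturbed Keplerian problems, J. Differential Equations 96 (1992) 283--294.

\bibitem{AC}
A.~Ambrosetti, V.~Coti Zelati, Perturbation of Hamiltonian systems with Keplerian potentials, Math. Z. 201 (1989) 227--242.

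\bibitem{BDF}
A.~Boscaggin, W.~Dambrosio, G.~Feltrin, Periodic solutions to a perturbed relativistic Kepler problem, SIAM J. Math. Anal. 53 (2021) 5813--5834.

\bibitem{BDM}
A.~Boscaggin, W.~Dambrosio, E.~Mu\~noz-Hern\'andez, A Maupertuis-type principle in relativistic mechanics and applications, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{BDP1}
A.~Boscaggin, W.~Dambrosio, D.~Papini, Periodic solutions to relativistic Kepler problems: a variational approach, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2024), arXiv:2202.05604.

\bibitem{BDP2}
A.~Boscaggin, W.~Dambrosio, D.~Papini, Infinitely many periodic solutions to a Lorentz force equation with singular electromagnetic potential, J. Differential Equations (2024), arXiv:2302.06189.

\bibitem{BFP1}
A.~Boscaggin, G.~Feltrin, D.~Papini, Nearly-circular periodic solutions of perturbed relativistic Kepler problems: the fixed-period and the fixed-energy problems, Calc. Var. Partial Differential Equations 64 (2025), Paper No.~64, arXiv:2405.11189.

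\bibitem{BFP2}
A.~Boscaggin, G.~Feltrin, D.~Papini, Bifurcation from periodic solutions of central force problems in the three-dimensional space, J. Differential Equations 470 (2026) 114423.

\bibitem{BFP3}
A.~Boscaggin, G.~Feltrin, D.~Papini, Periodic orbits with prescribed negative energy for relativistic Keplerian problems, arXiv:2607.00478.

\bibitem{CZ}
C.~C.~Conley, E.~Zehnder, The Birkhoff--Lewis fixed point theorem and a conjecture of V.~I.~Arnold, Invent. Math. 73 (1983) 33--49.

\bibitem{Ga}
A.~C.~Gallo, Periodic solutions of perturbed central Hamiltonian systems, NoDEA Nonlinear Differential Equations Appl. 26 (2019).

\bibitem{OU}
R.~Ortega, A.~J.~Ure\~na, $C^1$ perturbations of a continuum of critical points, arXiv:2509.10457.

\bibitem{Sz}
A.~Szulkin, A relative category and applications to critical point theory for strongly indefinite functionals, Nonlinear Anal. 15 (1990) 725--739.

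\end{thebibliography}

\end{document}
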